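\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nach}{{\sf Nach}}
\newcommand{\bal}{\boldsymbol{\mathit{ba}\ell}}
\newcommand{\unbal}{\boldsymbol{\mathit{unba}\ell}}
\newcommand{\sbal}{\boldsymbol{sbal}}
\newcommand{\usbal}{\boldsymbol{usbal}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

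\begin{document}

\title{Gelfand duality for Nachbin spaces via prime filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili and Morandi described the dual of the category of Nachbin spaces in two ways: by closed Nachbin proximities on uniformly complete $\bal$-algebras, and by uniformly complete $\sbal$-algebras. We derive both descriptions from one interpolation theorem, proved by applying the prime filter theorem twice. Gelfand duality and the required form of the Stone-Weierstrass theorem are not assumed, but follow along the way. We also show that the axioms of an $\sbal$-algebra need one more inequality, which the original proof uses tacitly and without which the second description fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gelfand duality recovers a compact Hausdorff space $X$ from the algebra $C(X)$ of its continuous real-valued functions, and characterizes such algebras as the uniformly complete bounded archimedean $\ell$-algebras. When $X$ carries a closed partial order, that is, when it is a Nachbin space, the order is encoded by the set $C_\le(X)$ of order-preserving members of $C(X)$ \cite{Nac65}. One can then axiomatize either $C_\le(X)$ alone or its position inside $C(X)$. Following work of De~Rudder and Hansoul \cite{DH18}, Bezhanishvili and Morandi did both. Their main theorem \cite[Thm.~6.7]{BM26} says that the resulting categories $\usbal$ and $\unbal$ are equivalent, and dual to the category $\Nach$ of Nachbin spaces.

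Existing proofs of dualities of this kind combine a representation theorem with a separate approximation theorem. In \cite{BM26}, a semialgebra is enlarged to an $\ell$-algebra, Gelfand duality is applied, the maximal $\ell$-ideals are ordered, and an ordered Stone-Weierstrass theorem is proved. For cones in commutative $C^*$-algebras, which are close relatives of the objects of $\unbal$, Besnard \cite{Bes09} and Minguzzi \cite{Min25} combine the Gelfand-Naimark theorem with an ordered Stone-Weierstrass theorem. Abbadini \cite{Abb19}, working with $[0,1]$-valued functions, combines subdirect representation with a theorem of the same type.

We obtain representation and approximation from a single statement. Let $S$ be a subalgebra of a semialgebra $T$, and let $a,b\in T$. If no element of $S$ lies between $a$ and $b$, then there are morphisms $x,y:T\to\mathbb R$ such that
\[
x\le y \text{ on } S \qquad\text{and}\qquad x(a)\ge y(b).
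\]
The case $S=T$ gives representation, and the case $b=a+\varepsilon$ gives approximation. The statement has a short proof because every prime filter of the underlying lattice of $T$ determines, by a Dedekind cut, a map to $\mathbb R$ that automatically preserves sums and products. No enveloping algebra, $\ell$-ideal, or quotient is needed. Beyond elementary topology and Tychonoff's theorem, the proof quotes only the prime filter theorem and Nachbin's version of Urysohn's lemma.

Several of the ingredients are old. The study of function lattices through their prime ideals and translations by constants is due to Kaplansky \cite{Kap47,Kap48}, and our Dedekind cut follows his approach. Automatic additivity of lattice homomorphisms is a known phenomenon for vector lattices (see \cite{CM20}). The way we choose two prime filters is standard in the duality between sublattices and quasi-orders \cite{CLP91}. Ordering characters pointwise is as in \cite{Bes09,Abb19}, and our proof that the proximity on $C(X)$ is closed is a variant of Tong's insertion argument \cite{Ton52}.

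One correction to \cite{BM26} is unavoidable. With the axioms (S1)--(S9) listed there, the part of the theorem concerning $\usbal$ is false (Example~\ref{ex: dual numbers}). The proof in \cite{BM26} uses that the ring of formal differences of a semialgebra is an $\ell$-ring, and this requires a further inequality, which we list as \ref{S10}. Every $C_\le(X)$ satisfies it, so we exclude only algebras for which the conclusion fails. The duality between $\unbal$ and $\Nach$ is proved exactly as stated in \cite{BM26}.

Section~\ref{sec: prelim} contains the definitions. The interpolation theorem is proved in Section~\ref{sec: interpolation}, and the dualities are deduced in Section~\ref{sec: duality}. Section~\ref{sec: comparison}, on which the proof does not depend, identifies our functors with those of \cite{BM26} and shows that \ref{S10} cannot be omitted.

\section{Preliminaries}\label{sec: prelim}

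A \emph{Nachbin space} is a compact space $X$ with a partial order that is closed in $X\times X$. Such a space is Hausdorff since its diagonal is closed. With continuous order-preserving maps, these spaces form the category $\Nach$. We use the notation $C_\le(X)$ also when $\le$ is only a quasi-order.

Here are the two results that we quote. Filters and ideals of a lattice are nonempty, and prime filters are proper.

\begin{theorem}[{Prime filter theorem; see \cite[Ch.~10]{DP02}}]\label{thm: PFT}
If a filter $F$ and an ideal $I$ of a distributive lattice are disjoint, then some prime filter contains $F$ and misses $I$.
\end{theorem}

\begin{theorem}[{Nachbin \cite[Ch.~I]{Nac65}}]\label{thm: Urysohn}
If $p\not\le q$ in a Nachbin space $X$, then $f(p)>f(q)$ for some $f\in C_\le(X)$.
\end{theorem}

Apart from \ref{S10}, the following definitions are those of \cite{BM26}, whose numbering of the axioms we keep. For $n\in\mathbb N$, we write $na$ for the sum of $n$ copies of $a$.

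\begin{definition}\label{def: sbal}
An \emph{$\sbal$-algebra} is a commutative monoid $(S,+,0)$ with a lattice order, a multiplication on $S^+=\{a\in S: a\ge0\}$, and a map $\rho:\mathbb R\to S$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $a\le b$ iff $a+c\le b+c$;
\item\label{S2} addition distributes over $\vee$;
\item\label{S3} addition distributes over $\wedge$;
\item\label{S4} $(S^+,\cdot,1)$ is a commutative monoid;
\item\label{S5} multiplication distributes over addition in $S^+$;
\item\label{S6} multiplication by any $c\in S^+$ is order preserving on $S^+$;
\item\label{S7} $\rho$ preserves $+$, $\vee$, $\wedge$, $0$, $1$, and products of nonnegative reals;
\item\label{S8} each element lies between $\rho(-r)$ and $\rho(r)$ for some $r\ge0$;
\item\label{S9} if $na+b\le nc+d$ for all $n\in\mathbb N$, then $a\le c$;
\item\label{S10} if $a\le b$ and $c\le d$ in $S^+$, then $ad+bc\le ac+bd$.
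\end{enumerate}
We call $\rho(r)$ a \emph{constant}, denote it by $r$, and write $a-r$ for $a+\rho(-r)$. \emph{Morphisms} and \emph{subalgebras} of $\sbal$-algebras are taken with respect to $+$, $\vee$, $\wedge$, the constants, and products of nonnegative elements. This gives the category $\sbal$.
\end{definition}

A real number $r\ge 0$ acts on $S$ by $ra=r(a+s)-rs$, where $s\ge0$ is any constant with $a+s\ge0$. Subalgebras are therefore closed under this action, and morphisms preserve it, as is required in \cite{BM26}.

Since $a\le b+1/n$ implies $na\le nb+1$, axiom \ref{S9} gives
\begin{equation}\label{eqn: arch}
a\le b+1/n \text{ for all } n\ge1 \quad\Longrightarrow\quad a\le b.
\end{equation}
Hence
\[
\dist(a,b)=\inf\{r\ge0 : a\le b+r \text{ and } b\le a+r\}
\]
is a metric on $S$, and morphisms do not increase distances. If this metric is complete, $S$ is \emph{uniformly complete}. Such algebras form the full subcategory $\usbal$.

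A \emph{$\bal$-algebra} is a commutative unital $\mathbb R$-algebra $A$ with a lattice order that satisfies \ref{S1}, \ref{S8}, and \ref{S9} for $\rho(r)=r\cdot1$, and in which $A^+$ is closed under products and nonnegative scalar multiples. It is then an $\sbal$-algebra, with \ref{S10} saying that $(b-a)(d-c)\ge0$, and $\dist(a,b)$ is the uniform norm of $a-b$. Since $A=A^+-A^+$, the $\sbal$-morphisms between $\bal$-algebras are exactly the unital $\ell$-algebra homomorphisms. By a \emph{$\bal$-subalgebra} we mean a unital $\mathbb R$-subalgebra that is also a sublattice.

\begin{definition}\label{def: unbal}
A \emph{reflexive proximity} on a $\bal$-algebra $A$ is a relation $\prec$ such that:
\begin{enumerate}[leftmargin=4em]
\item[(P1)] $a\prec b$ implies $a\le b$;
\item[(P2)] $a\le b\prec c\le d$ implies $a\prec d$;
\item[(P3)] $a\prec b$ and $a\prec c$ imply $a\prec b\wedge c$;
\item[(P4)] $a\prec c$ and $b\prec c$ imply $a\vee b\prec c$;
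\item[(RP5)] $a\prec b$ implies $a\prec c\prec c\prec b$ for some $c$;
\item[(P6)] $a\prec b$ and $c\prec d$ imply $a+c\prec b+d$;
\item[(P7)] $a\prec b$ and $c\prec d$ in $A^+$ imply $ac\prec bd$;
\item[(P8)] $r\prec r$ for every constant $r$;
\item[(P9)] $a\prec b$ implies $ra\prec rb$ for every real $r\ge0$.
\end{enumerate}
Let $\R(A,\prec)=\{c\in A: c\prec c\}$ be the set of \emph{reflexive} elements. If the $\bal$-subalgebra generated by this set is dense in $A$, then $\prec$ is a \emph{Nachbin proximity}. The objects of $\unbal$ are the pairs $(A,\prec)$ in which $A$ is uniformly complete and $\prec$ is a Nachbin proximity closed in $A\times A$. Its morphisms are the unital $\ell$-algebra homomorphisms that preserve $\prec$.
\end{definition}

For an $\sbal$-subalgebra $S$ of $A$, write $a\prec_S b$ if $a\le s\le b$ for some $s\in S$. The next lemma is the dictionary of \cite[Sec.~4]{BM26}.

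\begin{lemma}\label{lem: dictionary}
The assignments $S\mapsto{\prec_S}$ and ${\prec}\mapsto\R(A,\prec)$ are inverse bijections between $\sbal$-subalgebras of $A$ and reflexive proximities on $A$. Thus, a unital $\ell$-algebra homomorphism preserves proximity iff it preserves reflexive elements.
\end{lemma}

\begin{proof}
For $\prec_S$, axioms (P1), (P2), and (RP5) are immediate, and each remaining axiom follows by applying the operation in question to the interpolating elements. Clearly $\R(A,\prec_S)=S$. Conversely, let $\prec$ be a reflexive proximity and $S=\R(A,\prec)$. If $s,t\in S$, then $s\wedge t\prec s,t$ by (P2), so $s\wedge t\in S$ by (P3). Joins are handled dually, and sums, products, and constants by (P6)--(P8). Finally, ${\prec}={\prec_S}$ by (P1), (P2), and (RP5).
\end{proof}

\section{Prime filters of \texorpdfstring{$\sbal$}{sbal}-algebras}\label{sec: interpolation}

Fix $T\in\sbal$. A \emph{character} of $T$ is a morphism $T\to\mathbb R$, and $Y_T$ is the set of all characters. To produce characters from prime filters, we need two facts familiar from $\ell$-groups.

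\begin{lemma}\label{lem: lattice}
\hfill
\begin{enumerate}
\item The lattice $T$ is distributive.
\item If $a+b=c+d$ in $T$, then $a\wedge b\le c\vee d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $a,b,c\in T$, put $d=b\vee c$ and $m=a\vee d$. By \ref{S2} and \ref{S3},
\begin{align*}
(a\wedge d)+m &\le a+d=(a+b)\vee(a+c)\\
&\le \big((a\wedge b)+m\big)\vee\big((a\wedge c)+m\big)
=\big((a\wedge b)\vee(a\wedge c)\big)+m.
\end{align*}
Canceling $m$ by \ref{S1} gives the nontrivial half of the distributive law.

(2) Put $u=a\wedge b$ and $v=c\vee d$. Then $2u\le a+b=c+d\le 2v$, so
\[
u+(u\vee v)=2u\vee(u+v)\le 2v\vee(u+v)=v+(u\vee v).
\]
Now cancel $u\vee v$.
\end{proof}

\begin{lemma}\label{lem: automatic}
Let $x:T\to\mathbb R$ be a lattice homomorphism with $x(0)=0$ and $x(a+r)=x(a)+r$ for all $a\in T$ and $r\in\mathbb R$. Then $x$ is a character.
\end{lemma}

\begin{proof}
Clearly $x$ preserves constants. To prove that $x(a+b)=x(a)+x(b)$, we may translate $a$ and $b$ by constants and assume that $x(a)=x(b)=0$. Write $x(a+b)=2t$. In the identity
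\[
(a+b)+2t=(a+t)+(b+t),
\]
$x$ sends both summands on the left to $2t$ and both summands on the right to $t$. Lemma~\ref{lem: lattice}(2), used in both directions, gives $2t\le t\le 2t$. Thus $t=0$, and $x$ is additive.

For products, we claim that $x(a)=x(b)$ implies $x(ac)=x(bc)$ for $a,b,c\in T^+$. Comparing each of $a,b$ with $a\vee b$, we may assume that $a\le b$. Choose an integer $n\ge1$ with $c\le n$. By \ref{S5}, \ref{S6}, and \ref{S10},
\[
ac\le bc \qquad\text{and}\qquad na+bc\le ac+nb,
\]
and applying $x$ proves the claim. So, in computing $x(ab)$ for any $a,b\in T^+$, we may replace the factors by the constants $x(a)$ and $x(b)$. This gives $x(ab)=x(a)x(b)$.
\end{proof}

\begin{lemma}\label{lem: cut}
For a prime filter $P$ of the lattice $T$, set
\[
h_P(a)=\sup\{r\in\mathbb R : a-r\in P\}.
\]
Then $h_P$ is real valued, $h_P\ge0$ on $P$, $h_P\le0$ off $P$, and $h_P-h_P(0)$ is a character.
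\end{lemma}

\begin{proof}
The set $D(a)=\{r: a-r\in P\}$ is a downset of $\mathbb R$, and it contains $0$ iff $a\in P$. By \ref{S8}, every element of $T$ lies between two translates of $a$. As $P$ is nonempty and proper, so is $D(a)$. This proves the first three assertions. Since $P$ is a prime filter, \ref{S2} and \ref{S3} give
\[
D(a\vee b)=D(a)\cup D(b) \qquad\text{and}\qquad D(a\wedge b)=D(a)\cap D(b).
\]
Downsets of $\mathbb R$ are nested, so $h_P$ is a lattice homomorphism. Also $D(a+r)=D(a)+r$, and hence Lemma~\ref{lem: automatic} applies to $h_P-h_P(0)$.
\end{proof}

For an $\sbal$-subalgebra $S$ of $T$ and $x,y\in Y_T$, write
\[
x\le_S y \iff x(c)\le y(c) \text{ for all } c\in S.
\]

\begin{theorem}[Interpolation]\label{thm: interpolation}
Let $S$ be an $\sbal$-subalgebra of $T$ and let $a,b\in T$. If $x(a)<y(b)$ whenever $x\le_S y$ in $Y_T$, then $a\le c\le b$ for some $c\in S$.
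\end{theorem}

\begin{proof}
Suppose there is no such $c$. The set $\{c\in S: c\le b\}$ contains a constant, is closed under joins, and has no member above $a$. By Theorem~\ref{thm: PFT}, applied to the ideal it generates, some prime filter $P$ contains $a$ and misses this set. In turn, $P\cap S$ contains a constant, is closed under meets, and has no member below $b$. So some prime filter $Q$ contains $P\cap S$ but not $b$.

Consider the characters $x=h_P-h_P(0)$ and $y=h_Q-h_Q(0)$. Since $P\cap S\subseteq Q$ and $S$ is closed under adding constants, $h_P\le h_Q$ on $S$. Evaluating at $nc$ gives
\[
nx(c)+h_P(0)\le ny(c)+h_Q(0) \qquad (c\in S,\ n=0,1,2,\dots).
\]
Letting $n\to\infty$ shows that $x\le_S y$, while $n=0$ gives $h_P(0)\le h_Q(0)$. As $a\in P$ and $b\notin Q$, we conclude that
\[
x(a)\ge -h_P(0)\ge -h_Q(0)\ge y(b),
\]
contrary to the hypothesis.
\end{proof}

\section{Duality for Nachbin spaces}\label{sec: duality}

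To apply Theorem~\ref{thm: interpolation} to algebras of functions, we identify their characters by the usual compactness argument. Let $\ev_p$ denote evaluation at a point $p$.

\begin{lemma}\label{lem: evaluation}
Let $X$ be a compact space and $T$ an $\sbal$-subalgebra of $C(X)$. Every character $x$ of $T$ equals $\ev_p$ for some $p\in X$.
\end{lemma}

\begin{proof}
Since $f-x(f)\in x^{-1}(0)$ for each $f\in T$, any common zero $p$ of the functions in $x^{-1}(0)$ will do. If there is none, then by compactness some $f_1,\dots,f_n\in x^{-1}(0)$ have no common zero. By compactness again, there is $\varepsilon>0$ with
\[
(0\wedge f_1\wedge\dots\wedge f_n)+\varepsilon\le 0\vee f_1\vee\dots\vee f_n.
\]
Applying $x$ gives $\varepsilon\le0$, a contradiction.
\end{proof}

The first consequence of interpolation is a form of Nachbin's approximation theorem \cite[p.~114]{Nac65}.

\begin{corollary}[Approximation]\label{cor: approximation}
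Let $X$ be a compact space, $S$ an $\sbal$-subalgebra of $C(X)$, and $f\in C(X)$. Suppose that $f(p)\le f(q)$ whenever $c(p)\le c(q)$ for all $c\in S$. Then $f$ is in the closure of $S$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem: evaluation}, Theorem~\ref{thm: interpolation} applies to $T=C(X)$, $a=f$, and $b=f+\varepsilon$ for every $\varepsilon>0$.
\end{proof}

For the second consequence, let $T\in\sbal$ and give $Y_T$ the topology of pointwise convergence. By \ref{S8}, $Y_T$ lies in a product of compact intervals, where it is closed because it is defined by equations. So $Y_T$ is compact Hausdorff, and each $\le_S$ is a closed quasi-order on it. Setting $\phi_T(a)(x)=x(a)$ defines a morphism $\phi_T:T\to C(Y_T)$.

\begin{corollary}[Representation]\label{cor: representation}
The map $\phi_T$ is an isometric order-embedding. It carries each uniformly complete $\sbal$-subalgebra $S$ of $T$ isomorphically onto $C_\le(Y_T,\le_S)$.
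\end{corollary}

\begin{proof}
Suppose that $\phi_T(a)\le\phi_T(b)$. If $x\le_T y$, then $x(a)\le y(a)<y(b+1/n)$ for all $n\ge1$. Theorem~\ref{thm: interpolation}, with $T$ as the subalgebra, gives $a\le b+1/n$. So $a\le b$ by \eqref{eqn: arch}. Thus $\phi_T$ is an order-embedding, and hence an isometry by the definition of $\dist$.

It follows that $\phi_T[S]$ is a closed $\sbal$-subalgebra of $C(Y_T)$ isomorphic to $S$. It is contained in $C_\le(Y_T,\le_S)$ by the definition of $\le_S$, and contains it by Corollary~\ref{cor: approximation}.
\end{proof}

We next check that the intended functors take values in the right categories. For $X\in\Nach$, let $\prec_X$ be the relation $\prec_S$ on $C(X)$ given by $S=C_\le(X)$.

\begin{proposition}\label{prop: objects}
\hfill
\begin{enumerate}
\item If $X\in\Nach$, then $C_\le(X)\in\usbal$ and $(C(X),\prec_X)\in\unbal$.
\item If $(A,\prec)\in\unbal$ and $S=\R(A,\prec)$, then $S\in\usbal$ and $(Y_A,\le_S)\in\Nach$.
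\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $C_\le(X)$ is a closed $\sbal$-subalgebra of the uniformly complete $\bal$-algebra $C(X)$. So it belongs to $\usbal$, and $\prec_X$ is a reflexive proximity by Lemma~\ref{lem: dictionary}. The $\bal$-subalgebra generated by $C_\le(X)$ is closed under negation, and it separates points by Theorem~\ref{thm: Urysohn}. It is therefore dense by Corollary~\ref{cor: approximation}.

Let $(f,g)$ be in the closure of $\prec_X$. For each $n\ge1$ there is $c_n\in C_\le(X)$ with
\[
f-1/n\le c_n\le g:
\]
take an interpolant of a pair within $1/(2n)$ of $(f,g)$ and subtract $1/(2n)$. Replacing $c_n$ by $c_1\vee\dots\vee c_n$, we may assume that the sequence increases. Put
\[
u_n=\bigwedge_{k\le n}(c_k+1/k)\in C_\le(X),
\]
so that $f\le u_n\le g+1/n$. For $k>n$ we have $c_k+1/k\ge c_n\ge u_n-1/n$, and hence $u_n-1/n\le u_m\le u_n$ for $m\ge n$. Thus $(u_n)$ converges uniformly to some $u\in C_\le(X)$ with $f\le u\le g$. This shows that $\prec_X$ is closed.

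(2) As the preimage of $\prec$ under $a\mapsto(a,a)$, the subalgebra $S$ is closed in $A$, hence uniformly complete. The set on which two characters of $A$ agree is a closed $\bal$-subalgebra. If it contains $S$, then it is all of $A$ because $\prec$ is a Nachbin proximity. So $\le_S$ is antisymmetric.
\end{proof}

We now have four contravariant functors, given on objects by
\begin{align*}
\CC X&=(C(X),\prec_X), & \X(A,\prec)&=(Y_A,\le_{\R(A,\prec)}),\\
\CC_\le X&=C_\le(X), & \Y S&=(Y_S,\le_S),
\end{align*}
and on morphisms by precomposition. We also have the functor $\R:\unbal\to\usbal$, which acts on morphisms by restriction. For $\CC$, $\X$, and $\R$, the last sentence of Lemma~\ref{lem: dictionary} ensures that morphisms go to morphisms.

\begin{theorem}\label{thm: main}
The functors $\CC$ and $\X$ form a dual equivalence between $\Nach$ and $\unbal$, the functors $\CC_\le$ and $\Y$ form a dual equivalence between $\Nach$ and $\usbal$, and $\R$ is an equivalence.
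\[
\begin{tikzcd}
\unbal \arrow[rr, "\R"] \arrow[dr, shift left=.5ex, "\X"] && \usbal \arrow[dl, shift right=.5ex, "\Y"']\\
& \Nach \arrow[ur, shift right=.5ex, "\CC_\le"'] \arrow[ul, shift left=.5ex, "\CC"] &
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
For $S\in\usbal$, Corollary~\ref{cor: representation} with $T=S$ says that $\phi_S:S\to\CC_\le\Y S$ is an isomorphism.

Let $(A,\prec)\in\unbal$. Since $A$ is closed under negation, $\le_A$ is equality. So Corollary~\ref{cor: representation} with $S=T=A$ says that $\phi_A:A\to C(Y_A)$ is an isomorphism. With $S=\R(A,\prec)$, it says that $\phi_A$ maps the reflexive elements of $(A,\prec)$ onto those of $\CC\X(A,\prec)$. By Lemma~\ref{lem: dictionary}, $\phi_A$ is an isomorphism in $\unbal$.

For $X\in\Nach$, the assignment $p\mapsto\ev_p$ gives continuous maps $X\to\X\CC X$ and $X\to\Y\CC_\le X$, which are onto by Lemma~\ref{lem: evaluation}. In either target, $\ev_p\le\ev_q$ means that $f(p)\le f(q)$ for all $f\in C_\le(X)$. By Theorem~\ref{thm: Urysohn}, this is equivalent to $p\le q$. Both maps are thus order-isomorphisms and, being continuous bijections between compact Hausdorff spaces, homeomorphisms.

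These isomorphisms are natural, since for an algebra morphism $\alpha$ and a $\Nach$-morphism $\sigma$ we have
\[
\phi(\alpha(a))(x)=\phi(a)(x\circ\alpha)
\qquad\text{and}\qquad
\ev_{\sigma(p)}(f)=\ev_p(f\circ\sigma).
\]
This establishes the two dual equivalences. Finally, $\R\cong\R\CC\X=\CC_\le\X$, so $\R$ is an equivalence.
\end{proof}

\begin{remark}
Restricting to spaces ordered by equality, and to algebras whose proximity is $\le$, we recover Gelfand duality.
\end{remark}

\section{Comparison with the work of Bezhanishvili and Morandi}\label{sec: comparison}

In \cite{BM26}, the points of $\X(A,\prec)$ are the maximal $\ell$-ideals of $A$. The map $x\mapsto\ker x$ is the standard homeomorphism from $Y_A$ onto the space of these ideals (see \cite{BMO13}). Under it, the order of \cite[Def.~5.5]{BM26} puts $x$ below $y$ when $y(c)=0$ implies $x(c)=0$ for every reflexive $c\ge0$. This clearly holds if $x\le_{\R(A,\prec)}y$. For the converse, apply the condition to $(c-y(c))\vee0$, where $c$ is any reflexive element. So the two versions of $\X$ agree.

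The dual of a semialgebra $S$ is defined in \cite{BM26} as $\X(\B S,\prec_S)$. Here $\B S$ is the ring of formal differences $b-a$ of elements of $S^+$, in which $b-a\ge0$ iff $a\le b$. Its uniform norm induces our metric on $S$. Each character of $S$ extends uniquely to $\B S$, by $b-a\mapsto x(b)-x(a)$, so the two versions of $\Y$ agree as well.

That definition requires $\B S$ to be a $\bal$-algebra, and in particular requires products of nonnegative elements of $\B S$ to be nonnegative. The latter condition is precisely \ref{S10}. It is asserted in \cite[Prop.~3.12(1)]{BM26} that (S1)--(S9) suffice to make $\B S$ a $\bal$-algebra, but they do not.

\begin{example}\label{ex: dual numbers}
Let $S=\{(u,v)\in\mathbb R^2: u\le v\}$, with coordinatewise addition and order, and with constants $(r,r)$. Put $e=(0,1)$. Each element of $S^+$ is uniquely of the form $r+se$ with $r,s\ge0$. Multiply these elements as dual numbers, so that $e^2=0$:
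\[
(r+se)(r'+s'e)=rr'+(rs'+sr')e.
\]
Axioms \ref{S4}, \ref{S5}, and \ref{S7} are clear. Multiplication by $r+se$ sends $(u,v)$ to $(ru,\,su+rv)$, so \ref{S6} holds. Axioms \ref{S1}--\ref{S3}, \ref{S8}, and \ref{S9} are inherited from $\mathbb R^2$, and $S$ is uniformly complete since it is closed in $\mathbb R^2$. However, \ref{S10} with $a=c=e$ and $b=d=1$ would give $(0,2)\le(1,1)$.

In fact, the category of uniformly complete algebras satisfying only (S1)--(S9) admits no dual equivalence with $\Nach$. Such an equivalence would match the initial object $\mathbb R$ with the one-point space, and so would match morphisms $S\to\mathbb R$ with points of the dual of $S$. As $(se)^2=0$ for all $s\ge0$, the only such morphism is $(u,v)\mapsto u$. The dual of $S$ would then be a one-point space, making this morphism an isomorphism. But it sends both $e$ and $0$ to $0$.
\end{example}

Every $C_\le(X)$ satisfies \ref{S10}. Consequently, by Theorem~\ref{thm: main}, a uniformly complete algebra satisfying (S1)--(S9) is isomorphic to $C_\le(X)$ for some Nachbin space $X$ if and only if it satisfies \ref{S10}.

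\begin{thebibliography}{BMO13}

\bibitem[Abb19]{Abb19}
M.~Abbadini, \emph{The dual of compact ordered spaces is a variety}, Theory Appl. Categ. \textbf{34} (2019), 1401--1439.

\bibitem[Bes09]{Bes09}
F.~Besnard, \emph{A noncommutative view on topology and order}, J. Geom. Phys. \textbf{59} (2009), 861--875; arXiv:0804.3551.

\bibitem[BM26]{BM26}
G.~Bezhanishvili and P.~J.~Morandi, \emph{Generalizing Gelfand duality to Nachbin spaces}, arXiv:2601.18807, 2026.

\bibitem[BMO13]{BMO13}
G.~Bezhanishvili, P.~J.~Morandi, and B.~Olberding, \emph{Bounded Archimedean $\ell$-algebras and Gelfand-Neumark-Stone duality}, Theory Appl. Categ. \textbf{28} (2013), 435--475.

\bibitem[CLP91]{CLP91}
R.~Cignoli, S.~Lafalce, and A.~Petrovich, \emph{Remarks on Priestley duality for distributive lattices}, Order \textbf{8} (1991), 299--315.

\bibitem[CM20]{CM20}
E.~Chil and F.~Mekdour, \emph{On lattice homomorphisms in Riesz spaces}, arXiv:2007.13226, 2020.

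\bibitem[DH18]{DH18}
L.~De~Rudder and G.~Hansoul, \emph{A Gelfand duality for compact pospaces}, Algebra Universalis \textbf{79} (2018), Paper No.~47.

\bibitem[DP02]{DP02}
B.~A.~Davey and H.~A.~Priestley, \emph{Introduction to lattices and order}, 2nd ed., Cambridge University Press, 2002.

\bibitem[Kap47]{Kap47}
I.~Kaplansky, \emph{Lattices of continuous functions}, Bull. Amer. Math. Soc. \textbf{53} (1947), 617--623.

\bibitem[Kap48]{Kap48}
I.~Kaplansky, \emph{Lattices of continuous functions II}, Amer. J. Math. \textbf{70} (1948), 626--634.

\bibitem[Min25]{Min25}
E.~Minguzzi, \emph{A Stone-Weierstrass approximation theorem for monotone functions}, arXiv:2512.03633, 2025.

\bibitem[Nac65]{Nac65}
L.~Nachbin, \emph{Topology and order}, Van Nostrand, Princeton, NJ, 1965.

\bibitem[Ton52]{Ton52}
H.~Tong, \emph{Some characterizations of normal and perfectly normal spaces}, Duke Math. J. \textbf{19} (1952), 289--292.

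\end{thebibliography}

\end{document}
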